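\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\boldsig}{\boldsymbol{\Sigma}}
\newcommand{\boldpi}{\boldsymbol{\Pi}}
\newcommand{\bolddelta}{\boldsymbol{\Delta}}
\newcommand{\GP}{\mathsf{GP}}
\newcommand{\all}{\mathsf{all}}
\newcommand{\nul}{\mathsf{null}}
\newcommand{\meager}{\mathsf{meager}}
\newcommand{\non}{\operatorname{non}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\shr}{\operatorname{shr}}
\newcommand{\Spl}{\operatorname{Spl}}
\newcommand{\frakb}{\mathfrak{b}}
\newcommand{\frakc}{\mathfrak{c}}
\newcommand{\frakd}{\mathfrak{d}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\Dom}{\mathsf{Dom}}
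\newcommand{\Coh}{\mathsf{Coh}}
\newcommand{\Ran}{\mathsf{Ran}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\seq}[1]{\langle#1\rangle}
\renewcommand\emptyset{\varnothing}
\renewcommand\subset{\subseteq}
\renewcommand{\setminus}{\smallsetminus}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{rmk*}{Remark}

\title{Goldstern's principle implies the Borel conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldstern's principle $\GP(\Gamma)$ says that a monotone family of null sets, indexed by $\omega^\omega$ and lying in the pointclass $\Gamma$, has null union.
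We prove in $\ZF+\DC$ that the principle for arbitrary families implies both the Borel conjecture and the nonexistence of rapid filters. The first implication answers a question of Goto.
In $\ZFC$, the Borel conjecture therefore follows from Egorov's theorem for arbitrary functions on arbitrary non-null sets, and also from the cardinal inequality $\shr(\nul)<\frakb$.
We also characterize the principle at the second projective level in the presence of Cohen reals, and we separate $\GP(\boldsig^1_2)$ from $\GP(\boldpi^1_2)$.
Finally, we show that the principle can fail while every set of reals is Lebesgue measurable.
\end{abstract}

\maketitle

\section{Introduction}

A family $\seq{A_x : x\in\omega^\omega}$ is \emph{monotone} if $A_x\subset A_{x'}$ whenever $x(n)\le x'(n)$ for all $n$.
By a theorem of Goldstern \cite{Gol93}, a monotone family of null sets has null union as long as $\{(x,y):y\in A_x\}$ is analytic.
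Goto \cite{Got22} introduced the notation $\GP(\Gamma)$ for the corresponding statement about a pointclass $\Gamma$, and $\GP(\all)$ for the statement with no definability assumption.
He proved that $\GP(\all)$ fails under $\CH$ and holds in the Laver model.

The Laver model was built to satisfy the Borel conjecture, the statement that all strong measure zero sets are countable \cite{Lav76}. Miller \cite{Mil80} later found that it contains no rapid filters. We show that $\GP(\all)$ alone accounts for both facts.

\begin{mainthm}[$\ZF+\DC$]
If $\GP(\all)$ holds, then there are no rapid filters and every strong measure zero set is countable.
\end{mainthm}

This answers \cite[Problem 11.5]{Got22} affirmatively.
It also shows that $\GP(\all)$ implies $\cov(\meager)=\aleph_1$, whatever the size of the continuum.
The restrictions found in \cite{Got22} were $\add(\nul)\ne\frakb$, $\non(\nul)\notin\{\frakb,\frakd\}$ and $\add(\meager)\ne\cof(\meager)$.

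The proof applies $\GP(\all)$ twice.
The first application shows that strong measure zero sets are null-additive. This step can be derived from Pawlikowski's characterization of strong measure zero \cite{Paw96}. To our knowledge it is due to Goto \cite[Section 4]{Got25}, and we claim no novelty for it.
Raisonnier's construction \cite{Rai84} then turns an uncountable null-additive set into a rapid filter; see also \cite{Jud88} for the relation between rapid filters and strong measure zero.
The new step is the second application: we build a counterexample to $\GP(\all)$ from an arbitrary rapid filter.

In Section \ref{sec:rapid}, we will construct this counterexample.
In Section \ref{sec:bc}, we will complete the proof of the Main Theorem.
In Section \ref{sec:consequences}, we will apply it to Egorov's theorem, cardinal invariants, iterated forcing and consistency strength.
In Section \ref{sec:pi12}, we will derive $\GP(\boldpi^1_2)$ from the existence of dominating reals and random reals over every $L[a]$.
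In Section \ref{sec:cohen}, we will characterize $\GP(\bolddelta^1_2)$, $\GP(\boldpi^1_2)$ and $\GP(\boldsig^1_2)$ when there are Cohen reals over every $L[a]$. That section answers Problems 11.3 and 11.6 of \cite{Got22}, and the second-level case of Problem 11.2.\footnote{We have been able to consult only the first part of \cite[Section 4]{Got25}, which collects miscellaneous results on $\GP$. Some overlap with our Sections \ref{sec:pi12} and \ref{sec:cohen} is possible.}
In Section \ref{sec:lm}, we will answer Problem 11.4 with a model in which all sets are measurable and $\GP(\all)$ fails.

We now fix our terminology. Undefined notions are as in \cite{BJ95}. We work in $\ZFC$ unless a statement is marked $\ZF+\DC$.

\begin{notation}
The coin-tossing measure on $2^\omega$ is denoted by $\mu$. We use the same letter for the product measure on $(2^\omega)^\omega$, which we identify with $2^\omega$.
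On $\omega^\omega$, the symbols $\le$ and $\le^*$ denote pointwise and eventual domination, and $=^*$ denotes eventual equality.
An infinite set $a\subset\omega$ is identified with its increasing enumeration $a(0)<a(1)<\cdots$.
\end{notation}

\begin{defi}
For a pointclass $\Gamma$, the principle $\GP(\Gamma)$ asserts the following. If $A\subset\omega^\omega\times2^\omega$ belongs to $\Gamma$ and its sections $A_x$ form a monotone family of null sets, then $\bigcup_x A_x$ is null.
\end{defi}

For the pointclasses considered here, allowing other Polish probability spaces gives the same principle \cite[Section 2]{Got22}.

\begin{defi}
\begin{enumerate}
\item A set $X\subset2^\omega$ has \emph{strong measure zero} if for every $f\in\omega^\omega$ there are $\sigma_n\in2^{f(n)}$ with $X\subset\bigcup_n[\sigma_n]$.
\item Filters on $\omega$ are proper and contain all cofinite sets. A filter $F$ is \emph{rapid} if for every $f\in\omega^\omega$ there is $a\in F$ with $f\le a$.
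\item The \emph{shrinking number} $\shr(\nul)$ is the least $\kappa$ such that every non-null set has a non-null subset of size at most $\kappa$ (see \cite{KY96}).
\end{enumerate}
\end{defi}

It is standard that the Borel conjecture for $2^\omega$ is equivalent to the Borel conjecture for $\R$.

\section{$\GP(\all)$ and rapid filters}\label{sec:rapid}

Given a filter $F$, consider the sequences in $(2^\omega)^\omega$ that converge to zero along some member of $F$. Sorting them by their rate of convergence gives a monotone family.
We will use rapidity of $F$ once to see that each rate contributes a null set, and once more to see that the union is not null.
The second argument adapts Talagrand's proof that rapid filters are nonmeasurable \cite{Tal80}; a related argument appears in \cite[Section 2]{BS92}.

We need a standard covering lemma.

\begin{lem}[$\ZF+\DC$]\label{lem:cover}
Let $Z$ be null and let $\varepsilon_n>0$ for $n\in\omega$. Then there are clopen sets $C_n$ with $\mu(C_n)\le\varepsilon_n$ and $Z\subset\bigcup_nC_n$.
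\end{lem}
\begin{proof}
Cover $Z$ by pairwise disjoint clopen sets $B_i$ with $\sum_i\mu(B_i)\le\varepsilon_0$. Choose $0=i_0<i_1<\cdots$ with $\sum_{i\ge i_n}\mu(B_i)\le\varepsilon_n$. Let $C_n=\bigcup\{B_i:i_n\le i<i_{n+1}\}$.
\end{proof}

\begin{thm}[$\ZF+\DC$]\label{thm:rapid}
If there is a rapid filter, then $\GP(\all)$ fails. If there is a $\boldsig^1_n$ rapid filter, then $\GP(\boldsig^1_n)$ fails.
\end{thm}
\begin{proof}
Let $F$ be rapid. Write points of $(2^\omega)^\omega$ as $y=\seq{y_k:k\in\omega}$. For $x\in\omega^\omega$, put
\[
A_x=\{y:(\exists a\in F)(\forall m)(\forall k\in a)(k\ge x(m)\rightarrow y_k\res m\equiv0)\}.
\]
Increasing $x$ weakens the requirement, so the family is monotone. If $F$ is $\boldsig^1_n$, then so is $A$.

First we show that each $A_x$ is null. Choose $b\in F$ with $x\le b$.
Suppose that $a$ witnesses $y\in A_x$. Since $a\cap b\in F$, there are infinitely many $m$ with $b(m)\in a$. For each of them $b(m)\ge x(m)$, and so $y_{b(m)}\res m\equiv0$. Thus
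\[
A_x\subset\{y:(\exists^\infty m)\ y_{b(m)}\res m\equiv0\}.
\]
The $m$-th event on the right has measure $2^{-m}$. By the Borel--Cantelli lemma, $A_x$ is null.

Next let $Z$ be any null set. We find a point of $\bigcup_xA_x$ outside $Z$.
By Lemma \ref{lem:cover}, we can cover $Z$ by clopen sets $C_m$ with
\[
\mu(C_m)\le2^{-m^2-m-2}.
\]
Choose $g(m)$ so that $C_m$ depends only on the coordinates $y_k$ with $k<g(m)$. Then choose $a\in F$ with $g\le a$.

Let $\nu=\prod_k\nu_k$ be the following probability measure on $(2^\omega)^\omega$. If $k=a(j)$, then $\nu_k$ is $\mu$ conditioned on the first $j$ bits being $0$. If $k\notin a$, then $\nu_k=\mu$. The closed set
\[
Q=\{y:(\forall j)\ y_{a(j)}\res j\equiv0\}
\]
has $\nu$-measure $1$. The density of $\nu_{a(j)}$ with respect to $\mu$ is at most $2^j$, and $a(j)<g(m)$ implies $j<m$. Hence
\[
\nu(C_m)\le\Bigl(\prod_{j<m}2^j\Bigr)\mu(C_m)\le2^{-m-2}.
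\]
These bounds sum to $1/2$, so there is $y\in Q\setminus\bigcup_mC_m$.

Let $x$ be the increasing enumeration of $a$. If $k\in a$ and $k\ge x(m)$, then $k=a(j)$ for some $j\ge m$, and so $y_k\res m\equiv0$. Therefore $y\in A_x\setminus Z$.
\end{proof}

\section{$\GP(\all)$ and the Borel conjecture}\label{sec:bc}

The conclusion of the next lemma is Shelah's combinatorial form of null-additivity \cite{She95}. We give a direct proof in order to keep track of complexity and of the use of choice. Its second half is Bartoszy\'nski's method of extracting a slalom from a null set \cite{Bar84}.

\begin{lem}[$\ZF+\DC$]\label{lem:slalom}
Assume $\GP(\all)$, and let $X\subset2^\omega$ have strong measure zero. Then for every strictly increasing $g\in\omega^\omega$ there are sets $S(n)\subset2^{g(n)}$ such that
\begin{equation}\label{eq:slalom}
(\forall n)\ \abs{S(n)}\le2^n\qquad\text{and}\qquad(\forall z\in X)(\forall^\infty n)\ z\res g(n)\in S(n).\tag{$\ast$}
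\end{equation}
If $X$ is $\boldsig^1_k$, then $\GP(\boldsig^1_k)$ suffices.
\end{lem}
\begin{proof}
Fix independent clopen sets $G_{n,s}\subset2^\omega$, for $n\in\omega$ and $s\in2^{g(n)}$, with $\mu(G_{n,s})=2^{-n-1}$. Put
\[
A_x=\{y:(\exists z\in X)(\forall m)(\exists n\in[m,m+x(m)])\ y\in G_{n,z\res g(n)}\}.
\]
This family is monotone, and $A$ is $\boldsig^1_k$ if $X$ is. Its union is
\[
N=\{y:(\exists z\in X)(\exists^\infty n)\ y\in G_{n,z\res g(n)}\}.
\]

Fix $x\in\omega^\omega$ and $l\in\omega$. Since $X$ has strong measure zero, there are strings $\sigma_m$ of length $g(m+x(m))$ with $X\subset\bigcup_{m\ge l}[\sigma_m]$. Then
\[
A_x\subset\bigcup_{m\ge l}\ \bigcup_{n=m}^{m+x(m)}G_{n,\sigma_m\res g(n)},
\]
and the right-hand side has measure at most $\sum_{m\ge l}2^{-m}$. As $l$ was arbitrary, $A_x$ is null. By Goldstern's principle, $N$ is null.

Take a compact set $K$ of positive measure disjoint from $N$. After removing its relatively open null subsets, we may assume that every nonempty set $K\cap[t]$ has positive measure. List these sets as $\seq{K_j:j\in\omega}$, and put
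\[
S_j(n)=\{s\in2^{g(n)}:K_j\cap G_{n,s}=\emptyset\}.
\]
By independence,
\[
0<\mu(K_j)\le\prod_n(1-2^{-n-1})^{\abs{S_j(n)}},
\]
so $\sum_n2^{-n}\abs{S_j(n)}<\infty$. Choose $m_j$ such that $\abs{S_j(n)}\le2^{n-j-1}$ for all $n\ge m_j$. Then the set
\[
S(n)=\bigcup\{S_j(n):m_j\le n\}
\]
has at most $2^n$ elements.

Let $z\in X$. Since $K\cap N=\emptyset$, the closed sets $K\setminus\bigcup_{n\ge m}G_{n,z\res g(n)}$, for $m\in\omega$, cover $K$. By the Baire category theorem, one of them contains some $K_j$. Then $z\res g(n)\in S_j(n)\subset S(n)$ for all large $n$.
\end{proof}

For distinct reals, or distinct strings of equal length, let $\Delta(z,z')$ be the first position at which they differ. For $C\subset2^\omega$, put $\Spl(C)=\{\Delta(z,z'):z,z'\in C,\ z\ne z'\}$.

\begin{defi}[Raisonnier \cite{Rai84}]
For $X\subset2^\omega$, let $F_X$ consist of the sets $a\subset\omega$ such that $X$ is covered by countably many closed sets $C$ with $\Spl(C)\subset a$.
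\end{defi}

The following lemma is essentially Raisonnier's.

\begin{lem}[$\ZF+\DC$]\label{lem:raisonnier}
Let $X$ be uncountable. Suppose that for every strictly increasing $g$ there are sets $S(n)\subset2^{g(n)}$ satisfying \eqref{eq:slalom}. Then $F_X$ is a rapid filter. If $X$ is $\boldsig^1_k$, then $F_X$ is $\boldsig^1_{k+1}$.
\end{lem}
\begin{proof}
The family $F_X$ is closed under supersets. Taking common refinements of covers shows that it is closed under finite intersections. The cylinders of length $m$ witness $\omega\setminus m\in F_X$. A set $C$ with $\Spl(C)=\emptyset$ has at most one point, so $\emptyset\notin F_X$. Thus $F_X$ is a filter. If $X$ is $\boldsig^1_k$, then being a closed cover of $X$ is a $\boldpi^1_k$ property of codes, which gives the complexity bound.

Let $f\in\omega^\omega$ be strictly increasing. Put $g(n)=f(4^{n+2})$ and take $S$ as in \eqref{eq:slalom}. Define
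\[
a_n=\{\Delta(s,t):s,t\in S(n+1),\ s\ne t\}\cap[g(n),g(n+1)),\qquad a=\bigcup_na_n.
\]
The countably many closed sets
\[
C_{m,s}=\{z\in[s]:(\forall n\ge m)\ z\res g(n)\in S(n)\}\qquad(m\in\omega,\ s\in2^{g(m)})
\]
cover $X$. If $z,z'\in C_{m,s}$ are distinct, then $\Delta(z,z')\in[g(n),g(n+1))$ for some $n\ge m$, and hence $\Delta(z,z')\in a_n$. So $a\in F_X$.

Finally, $\abs{a_n}\le4^{n+1}$. If $a(i)\in a_n$, then $i<\sum_{l\le n}\abs{a_l}\le4^{n+2}$, and therefore $a(i)\ge g(n)\ge f(i)$. Thus $f\le a$.
\end{proof}

\begin{thm}[$\ZF+\DC$]\label{thm:bc}
$\GP(\all)$ implies the Borel conjecture. For every $k\ge1$, $\GP(\boldsig^1_{k+1})$ implies that every $\boldsig^1_k$ strong measure zero set is countable.
\end{thm}
\begin{proof}
Let $X$ be an uncountable strong measure zero set. By Lemmas \ref{lem:slalom} and \ref{lem:raisonnier}, $F_X$ is a rapid filter, and it is $\boldsig^1_{k+1}$ if $X$ is $\boldsig^1_k$. This contradicts Theorem \ref{thm:rapid}.
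\end{proof}

Theorems \ref{thm:rapid} and \ref{thm:bc} together give the Main Theorem.

\section{Consequences of the Main Theorem}\label{sec:consequences}

\begin{cor}\label{cor:covm}
$\GP(\all)$ implies that $\cov(\meager)=\aleph_1$ and that there are no Q-points. In particular, $\MA_{\aleph_1}$ refutes $\GP(\all)$.
\end{cor}
\begin{proof}
Every set of size less than $\cov(\meager)$ has strong measure zero, and every Q-point is rapid.
\end{proof}

Weiss and Pinciroli studied Egorov's theorem without the measurability assumption \cite{Pin05}. Their translation between uniform convergence and boundedness in $\omega^\omega$ gives the equivalence in the next corollary.

\begin{cor}\label{cor:egorov}
The following statement is equivalent to $\GP(\all)$, and hence implies the Borel conjecture: every pointwise convergent sequence of real functions on a non-null set $Y\subset2^\omega$ converges uniformly on a non-null subset of $Y$.
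\end{cor}
\begin{proof}
Assume $\GP(\all)$ and let $\varphi_k\to\varphi$ pointwise on $Y$. The sets
\[
\{y\in Y:(\forall n)(\forall k\ge x(n))\ \abs{\varphi_k(y)-\varphi(y)}\le2^{-n}\}\qquad(x\in\omega^\omega)
\]
form a monotone family with union $Y$. One of them is non-null, and the convergence is uniform on it.

Conversely, let $\seq{A_x:x\in\omega^\omega}$ be monotone with non-null union $Y$. For $y\in Y$, choose a strictly increasing $x_y$ with $y\in A_{x_y}$. Let $\varphi_k(y)=2^{-n}$ if $k=x_y(n)$, and let $\varphi_k(y)=0$ if $k$ is not a value of $x_y$. Then $\varphi_k\to0$ pointwise. If the convergence is uniform on a non-null set $Y'$, then $\{x_y:y\in Y'\}$ has a pointwise bound $x$. So $Y'\subset A_x$, and $A_x$ is not null.
\end{proof}

The next two corollaries do not mention Goldstern's principle.

\begin{cor}\label{cor:shr}
If $\shr(\nul)<\frakb$, then the Borel conjecture holds, there are no rapid filters, and $\cov(\meager)=\aleph_1$.
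\end{cor}
\begin{proof}
It is enough to verify $\GP(\all)$. Let $\seq{A_x:x\in\omega^\omega}$ be a monotone family of null sets, and let $Y\subset\bigcup_xA_x$ have size less than $\frakb$. For $y\in Y$ choose $x_y$ with $y\in A_{x_y}$, and let $x$ be a $\le^*$-bound for these functions. Then $Y$ is contained in the null set $\bigcup_{x'=^*x}A_{x'}$. Since $\shr(\nul)<\frakb$, the whole union is null.
\end{proof}

\begin{rmk*}
One cannot replace $\shr(\nul)$ by $\non(\nul)$. Add $\aleph_1$ random reals to a model of $\MA+\frakc=\aleph_2$. In the extension $\non(\nul)=\aleph_1<\frakb$. Since the forcing is $\omega^\omega$-bounding, ground-model sets of size $\aleph_1$ still have strong measure zero. By \cite{Pin05}, Egorov's theorem for arbitrary functions on the whole interval holds in this model. So arbitrary domains are needed in Corollary \ref{cor:egorov}.
\end{rmk*}

\begin{cor}\label{cor:iteration}
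Assume $\CH$. Let $G$ be generic for a countable support iteration of length $\omega_2$ of proper posets of size at most $\frakc$, cofinally many of which add a dominating real. Suppose that for every $\alpha<\omega_2$, all non-null sets of $V[G_\alpha]$ remain non-null in $V[G]$. Then in $V[G]$ the Borel conjecture holds and there are no rapid filters.
\end{cor}
\begin{proof}
In $V[G]$ we have $\frakb=\aleph_2$. Let $Y\in V[G]$ be non-null. By the usual reflection argument (compare \cite[Lemma 5.2]{Got22}), there is $\alpha<\omega_2$ such that $Y\cap V[G_\alpha]$ belongs to $V[G_\alpha]$ and is non-null there. This set has size $\aleph_1$ and remains non-null in $V[G]$. So $\shr(\nul)=\aleph_1$, and Corollary \ref{cor:shr} applies.
\end{proof}

Goto \cite[Section 3]{Got26} has a different criterion for forcing the Borel conjecture, based on effective Axiom A and a fusion form of the Laver property. Corollary \ref{cor:iteration} assumes neither definability of the iterands nor the Laver property.

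\begin{notation}
We write $\Dom$, $\Coh$ and $\Ran$ for the statements that for every real $a$ there is, respectively, a dominating real, a Cohen real and a random real over $L[a]$.
\end{notation}

Neither $\GP(\all)$ nor the Baire property of all sets requires large cardinals \cite{Got22,She84}. Their conjunction does.

\begin{cor}[$\ZF+\DC$]\label{cor:strength}
If $\Coh$ and $\GP(\boldsig^1_3)$ hold, then $\omega_1^{L[a]}<\omega_1$ for every real $a$. The theory $\ZF+\DC+\GP(\all)+{}$``every set of reals has the Baire property'' is equiconsistent with the existence of an inaccessible cardinal.
\end{cor}
\begin{proof}
The set $X=2^\omega\cap L[a]$ is $\boldsig^1_2$. For $f\in\omega^\omega$, a point of $\prod_n2^{f(n)}$ that is Cohen over $L[a,f]$ gives a cover of $X$. So $X$ has strong measure zero, and it is countable by Theorem \ref{thm:bc}.

The Baire property of all $\bolddelta^1_2$ sets implies $\Coh$ \cite[Chapter 9]{BJ95}. Hence the stated theory proves that $\omega_1$ is inaccessible in $L$. Conversely, the theory holds in Solovay's model, by \cite{Sol70} and \cite[Theorem 9.5]{Got22}.
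\end{proof}

\section{A sufficient condition for $\GP(\boldpi^1_2)$}\label{sec:pi12}

This section and the next use the following results.

\begin{fact}[{\cite[Theorems 3.4, 6.3 and 2.3]{Got22}}]\label{fact:goto}
\begin{enumerate}
\item $\GP(\boldpi^1_1)$ is a theorem of $\ZFC$.
\item $\GP(\bolddelta^1_2)$ implies $\Dom$.
\item Lebesgue measurability of all $\boldsig^1_2$ sets implies $\GP(\boldsig^1_2)$.
\end{enumerate}
\end{fact}

\begin{fact}[Kechris, Tanaka; see \cite{Kec73}]\label{fact:kt}
If $C\subset\omega^\omega\times2^\omega$ is $\Sigma^1_1(w)$, then $\{x:\mu(C_x)=1\}$ is $\Sigma^1_1(w)$.
\end{fact}

\begin{thm}\label{thm:pi12}
$\Dom$ and $\Ran$ together imply $\GP(\boldpi^1_2)$.
\end{thm}
\begin{proof}
Let $A$ be a $\Pi^1_2(a)$ set whose sections form a monotone family of null sets. Replacing $A_x$ by $\bigcup_{x'=^*x}A_{x'}$, we may assume that the family is monotone with respect to $\le^*$. We will enlarge it to a monotone $\boldpi^1_1$ family of null sets.

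Choose trees $T(x,y,z)$ on $\omega$, uniformly recursive in $(a,x,y,z)$, such that $(x,y)\notin A$ if and only if $T(x,y,z)$ is well-founded for some $z$. For $\alpha<\omega_1$, put
\begin{align*}
C^\alpha&=\{(x,y):(\exists z)\ T(x,y,z)\text{ is well-founded of rank}<\alpha\},\\
D^\alpha&=\{x:\mu(C^\alpha_x)=1\}.
\end{align*}
These sets increase with $\alpha$, and $C^\alpha\cap A=\emptyset$. If $w$ codes $\alpha$, then $C^\alpha$ is $\Sigma^1_1(a,w)$. By Fact \ref{fact:kt}, so is $D^\alpha$.

\smallskip
\emph{Claim 1. Every $x$ belongs to $D^\alpha$ for some $\alpha<\omega_1^{L[a,x]}$.}

Let $M=L[a,x]$. In $M$, the nondecreasing sequence $\seq{\mu(C^\alpha_x):\alpha<\omega_1^M}$ reaches its supremum at some $\alpha$. If this value is $1$, then $x\in D^\alpha$ by absoluteness.

Suppose that the value is less than $1$. In $M$, choose a closed set $K$ of positive measure disjoint from $C^\alpha_x$. For each $\beta<\omega_1^M$, the model $M$ covers $K\cap C^\beta_x$ by a null Borel set. This inclusion is $\boldpi^1_1$, so it holds in $V$ as well.

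Let $c$ code a null Borel set containing $A_x$. By $\Ran$ there is a random real over $L[a,x,c]$. By the zero-one law, some finite modification $y$ of it lies in $K$. Then $(x,y)\notin A$, and Shoenfield absoluteness gives $z\in M[y]$ with $T(x,y,z)$ well-founded. The rank of this tree is below $\omega_1^{M[y]}=\omega_1^M$. So $y\in K\cap C^\beta_x$ for some $\beta<\omega_1^M$. This is impossible, since $y$ is random over $M$.

\smallskip
\emph{Claim 2. Some $D^\alpha$ is a dominating family.}

First suppose that $\omega_1^{L[a,b]}=\omega_1$ for some real $b$. Let $d$ be dominating over $L[a,b]$. Choose $\alpha$ with $d\in D^\alpha$, and a code $w\in L[a,b]$ for $\alpha$. The statement
\[
(\exists f)(\forall x)(x\in D^\alpha\rightarrow f\not\le^*x)
\]
is $\Sigma^1_2(a,w)$. If it were true, it would have a witness $f\in L[a,b]$, contradicting $f\le^*d$.

If there is no such $b$, then $\omega_1$ is inaccessible in $L[a]$. Put $\alpha=\omega_1^{L[a]}$. By Claim 1, $D^\alpha$ contains every Hechler real over $L[a]$. Given $f\in\omega^\omega$, take a countable transitive model of enough set theory containing $f$ and all reals of $L[a]$. A Hechler real over this model dominates $f$. It is also Hechler over $L[a]$, because maximal antichains of Hechler forcing are countable and their maximality is absolute. This proves Claim 2.

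\smallskip
Fix $\alpha$ as in Claim 2, and put
\[
B=\{(x,y):(\forall x'\ge^*x)\ (x',y)\notin C^\alpha\}.
\]
Then $B$ is $\boldpi^1_1$, its sections form a monotone family, and $A\subset B$. For any $x$ there is $x'\in D^\alpha$ with $x\le^*x'$, and $B_x$ misses the conull set $C^\alpha_{x'}$. So each $B_x$ is null. By Fact \ref{fact:goto}(1), $\bigcup_xB_x$ is null, and hence so is $\bigcup_xA_x$.
\end{proof}

\section{$\GP(\boldsig^1_2)$ and $\GP(\boldpi^1_2)$ in the presence of Cohen reals}\label{sec:cohen}

\begin{defi}
A \emph{test} is a sequence $t=\seq{U_n:n\in\omega}$ of clopen sets with $\mu(U_n)\le2^{-n}$. For a test $t$ and $x\in\omega^\omega$, put
\[
N(t)=\bigcap_m\bigcup_{n\ge m}U_n,\qquad E(t,x)=\bigcap_m\bigcup_{n=m}^{m+x(m)}U_n.
\]
\end{defi}

It is standard that every null set is contained in some $N(t)$. For fixed $t$, the sets $E(t,x)$ form a monotone family of closed null sets with union $N(t)$.

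\begin{rmk*}
This decomposition answers \cite[Problem 11.6]{Got22} negatively. Choose $t$ with $N(t)$ dense. Then $N(t)$ is comeager, so it is outside the $\sigma$-ideal $\mathcal E$ generated by the closed null sets. Since $\{(x,y):y\in E(t,x)\}$ is closed, Goldstern's principle for $\mathcal E$ already fails for closed sets.
\end{rmk*}

The next lemma is the inner-model form of the inequality $\cov(\meager)\le\add(\mathcal E,\nul)$; see \cite{BS92}.

\begin{lem}\label{lem:cohen}
If there is a Cohen real over $L[a,x]$, then $\bigcup\{E(t,x):t\in L[a]\text{ is a test}\}$ is null.
\end{lem}
\begin{proof}
Let $\mathcal C_m$ be the countable set of clopen sets of measure at most $2^{1-m}$. Let $\seq{W_m:m\in\omega}\in\prod_m\mathcal C_m$ be Cohen over $L[a,x]$. For a test $t=\seq{U_n:n\in\omega}$ in $L[a]$, genericity gives infinitely many $m$ with $W_m=\bigcup_{n=m}^{m+x(m)}U_n$. So $E(t,x)$ is contained in the null set $\limsup_mW_m$.
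\end{proof}

\begin{thm}\label{thm:second}
Assume $\Coh$.
\begin{enumerate}
\item $\GP(\boldsig^1_2)$ holds if and only if all $\boldsig^1_2$ sets are Lebesgue measurable.
\item Each of $\GP(\boldpi^1_2)$ and $\GP(\bolddelta^1_2)$ is equivalent to the conjunction of $\Dom$ and $\Ran$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) One direction is Fact \ref{fact:goto}(3). For the other, assume $\GP(\boldsig^1_2)$, fix a real $a$, and put
\[
A_x=\bigcup\{E(t,x):t\in L[a]\text{ is a test}\}.
\]
This is a monotone $\Sigma^1_2(a)$ family, and its members are null by Lemma \ref{lem:cohen}. Its union is the set of reals that are not random over $L[a]$. So that set is null for every $a$. By Solovay's characterization \cite[Theorem 9.3.1]{BJ95}, all $\boldsig^1_2$ sets are measurable.

(2) By Theorem \ref{thm:pi12} and Fact \ref{fact:goto}(2), it remains to derive $\Ran$ from $\GP(\bolddelta^1_2)$. Suppose that no real is random over $L[a]$. For $y\in2^\omega$, let $t_y$ be the $<_{L[a]}$-least test $t$ with $y\in N(t)$. Since $<_{L[a]}$ is a $\Sigma^1_2(a)$-good wellordering, the total function $y\mapsto t_y$ has a $\Sigma^1_2(a)$ graph. Therefore
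\[
A'=\{(x,y):y\in E(t_y,x)\}
\]
is $\Delta^1_2(a)$. Its sections form a monotone family, are null by Lemma \ref{lem:cohen}, and cover $2^\omega$. So $\GP(\bolddelta^1_2)$ fails.
\end{proof}

\begin{fact}[{\cite{JS90,Kam89}; see also \cite[Chapters 6 and 9]{BJ95}}]\label{fact:models}
\begin{enumerate}
\item A finite support iteration of Hechler forcing adds no random real over the ground model.
\item After a finite support iteration of Hechler forcing and random forcing, the union of the null Borel sets coded in the ground model is not null.
\end{enumerate}
\end{fact}

\begin{cor}\label{cor:separation}
Each of the following is consistent relative to $\ZFC$.
\begin{enumerate}
\item $\Dom+\neg\GP(\bolddelta^1_2)$.
\item $\GP(\boldpi^1_2)+\neg\GP(\boldsig^1_2)$.
\end{enumerate}
\end{cor}
\begin{proof}
Force over $L$ with a finite support iteration of length $\omega_1$.
For (1), iterate Hechler forcing. Then $\Coh$ and $\Dom$ hold, while $\Ran$ fails by Fact \ref{fact:models}(1).
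For (2), alternate Hechler forcing and random forcing. Then $\Coh$, $\Dom$ and $\Ran$ hold, while some $\boldsig^1_2$ set is nonmeasurable by Fact \ref{fact:models}(2).
In both cases Theorem \ref{thm:second} gives the conclusion.
\end{proof}

\section{$\neg\GP(\all)$ with all sets measurable}\label{sec:lm}

We add to Solovay's model a subset of $\omega^\omega$ whose bounded parts are countable. The analysis by mutually generic extensions follows the method of balanced forcing of Larson and Zapletal \cite{LZ20}.

\begin{fact}[Solovay \cite{Sol70}]\label{fact:solovay}
Let $\kappa$ be inaccessible in $L$, and let $W$ be an extension of $L$ by the L\'evy collapse $\Coll_\kappa$. Call a generic extension \emph{small} if its poset has size less than $\kappa$. Let $M\subset W$ be a small extension of $L$; for example, $M=L[r]$ for a real $r\in W$.
\begin{enumerate}
\item $W$ is a $\Coll_\kappa$-extension of $M$. A statement with parameters in $M$ holds in $W$ if and only if $\Coll_\kappa$ forces it over $M$.
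\item Each real of $W$ lies in a small extension of $M$ inside $W$. Each poset of $M$ of size less than $\kappa$ has an $M$-generic filter in $W$. The reals of $M$ are countable in $W$.
\item In $W$, every set of reals definable from reals and ordinals is Lebesgue measurable.
\end{enumerate}
\end{fact}

\begin{thm}\label{thm:lm}
Relative to an inaccessible cardinal, it is consistent with $\ZF+\DC$ that all sets of reals are Lebesgue measurable and $2^\omega$ is the union of a monotone family of countable sets. In particular, measurability of all sets does not imply $\GP(\all)$.
\end{thm}
\begin{proof}
Let $W$ be as in Fact \ref{fact:solovay}. In $W$, let $\PP$ consist of the pairs $(a,f)$ with $a\subset\omega^\omega$ countable and $f\in\omega^\omega$. Order it by
\[
(b,g)\le(a,f)\iff a\subset b,\ f\le^*g,\text{ and }(\forall x\in b\setminus a)\ x\not\le^*f.
\]
This forcing is $\sigma$-closed. Let $G$ be generic over $W$, and let $X$ be the union of the first coordinates of conditions in $G$. Our model is $L(\R,X)$, computed in $W[G]$. It satisfies $\ZF+\DC$ and has the same reals as $W$.

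For $f\in\omega^\omega$, put
\[
A_f=\{x\bmod2:x\in X,\ x\le f\}.
\]
This family is monotone. By density, there is $(a,g)\in G$ with $f\le^*g$. Every $x\in X$ with $x\le f$ then belongs to $a$, so $A_f$ is countable. Given $y\in2^\omega$, any condition $(a,g)$ can be extended by adding some $x\not\le^*g$ with $x\bmod2=y$. Hence $\bigcup_fA_f=2^\omega$.

We turn to measurability. Every $Z\subset2^\omega$ in $L(\R,X)$ has the form $\{y:W[G]\models\varphi(y,X)\}$, where $\varphi$ has a real and an ordinal as parameters. Work in $W$, and fix such a $\varphi$ and a condition $p=(a,f)$. It suffices to find an extension of $p$ forcing that the set defined by $\varphi$ is measurable.

Choose a real $r$ coding $p$ and the real parameter. Call a condition $(b,g)$ \emph{free} if
\begin{itemize}
\item $a\subset b$,
\item no member of $b\setminus a$ is $\le^*$-bounded by a function in $L[r]$, and
\item $g$ is dominating over $L[r]$.
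\end{itemize}
Free conditions exist and extend $p$. Every extension of a free condition is free.

\smallskip
\emph{Claim. If $y$ is random over $L[r]$, then no two free conditions decide $\varphi(y,\dot X)$ in opposite ways.}

Suppose otherwise, and let $M=L[r,y]$. Write $\varphi_0$ for $\varphi(y,\dot X)$ and $\varphi_1$ for its negation. Each of the two conditions is coded by a real, so it lies in a small extension of $M$. By Fact \ref{fact:solovay}(1), that extension can express that the condition is free and forces $\varphi_i$ over $W$. The forcing theorem therefore gives posets $Q_i\in M$ of size less than $\kappa$ and $Q_i$-names $\dot q_i$ with the following property. Whenever $K\in W$ is $Q_i$-generic over $M$, the condition $\dot q_i^K$ is free and forces $\varphi_i$.

Take $K_0\times K_1\in W$ generic over $M$ for $Q_0\times Q_1$, and write $\dot q_i^{K_i}=(b_i,g_i)$. Suppose that some $x\in b_0\setminus a$ satisfies $x\le^*g_1$. Choose a $Q_0$-name $\dot x$ for $x$ and a $Q_1$-name $\dot g_1$ for $g_1$. There are $m$ and $(u,v)\in K_0\times K_1$ such that $(u,v)$ forces $\dot x(n)\le\dot g_1(n)$ for all $n\ge m$. Let $h(n)$ be the least value that some extension of $v$ forces for $\dot g_1(n)$. Then $h\in M$, and $u$ forces $\dot x(n)\le h(n)$ for all $n\ge m$. Since random forcing is $\omega^\omega$-bounding, $h$ is bounded by a function in $L[r]$. This contradicts the freeness of $(b_0,g_0)$.

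By symmetry, no member of $b_1\setminus a$ is $\le^*g_0$. So $(b_0\cup b_1,\max(g_0,g_1))$ extends both conditions. It forces both $\varphi_0$ and $\varphi_1$, a contradiction. The claim follows.

\smallskip
Let $Z'$ be the set of $y$ such that some free condition forces $\varphi(y,\dot X)$. It is measurable by Fact \ref{fact:solovay}(3). By the claim, each free condition forces that $Z$ and $Z'$ agree on the reals that are random over $L[r]$. These reals form a conull set. So each free condition forces that $Z$ is measurable, and the Borel codes witnessing this belong to $L(\R,X)$.
\end{proof}

\section{Open problems}

The proof of Corollary \ref{cor:shr} derives $\GP(\all)$ from an inequality between cardinal invariants. We do not know whether the converse holds.

\begin{prob}
Is $\GP(\all)$ equivalent to $\shr(\nul)<\frakb$?
\end{prob}

A positive answer to the next question would strengthen Corollary \ref{cor:covm}.

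\begin{prob}
Does $\GP(\all)$ imply $\non(\nul)=\aleph_1$?
\end{prob}

We have not settled \cite[Problem 11.1]{Got22}, which asks for models of $\GP(\all)$ with $\frakc>\aleph_2$ or with $\frakb<\frakd$. By the Main Theorem, any such model must satisfy the Borel conjecture and have no Q-points.

Finally, the hypothesis $\Coh$ cannot be removed from Theorem \ref{thm:second}. The Laver model over $L$ satisfies $\GP(\all)$ and has no random real over $L$.

\begin{prob}
Characterize $\GP(\boldsig^1_2)$ and $\GP(\boldpi^1_2)$ without assuming $\Coh$. In particular, does $\GP(\boldsig^1_2)$ imply $\GP(\boldpi^1_2)$?
\end{prob}

\begin{thebibliography}{Kam89}

\bibitem[Bar84]{Bar84} T. Bartoszy\'nski, \emph{Additivity of measure implies additivity of category}, Trans. Amer. Math. Soc. 281 (1984).

\bibitem[BJ95]{BJ95} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

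\bibitem[BS92]{BS92} T. Bartoszy\'nski and S. Shelah, \emph{Closed measure zero sets}, Ann. Pure Appl. Logic 58 (1992).

\bibitem[Gol93]{Gol93} M. Goldstern, \emph{An application of Shoenfield's absoluteness theorem to the theory of uniform distribution}, Monatsh. Math. 116 (1993).

\bibitem[Got22]{Got22} T. Goto, \emph{Goldstern's principle about unions of null sets}, arXiv:2206.08147.

\bibitem[Got25]{Got25} T. Goto, \emph{Goldstern's principle with respect to Hausdorff measures}, arXiv:2512.22852.

\bibitem[Got26]{Got26} T. Goto, \emph{On several questions concerning the Borel conjecture and its dual}, arXiv:2612.48073.

\bibitem[Jud88]{Jud88} H. Judah (J. Ihoda), \emph{Strong measure zero sets and rapid filters}, J. Symbolic Logic 53 (1988).

\bibitem[JS90]{JS90} H. Judah and S. Shelah, \emph{The Kunen--Miller chart (Lebesgue measure, the Baire property, Laver reals and preservation theorems for forcing)}, J. Symbolic Logic 55 (1990).

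\bibitem[KY96]{KY96} M. Kada and Y. Yuasa, \emph{Cardinal invariants about shrinkability of unbounded sets}, Topology Appl. 74 (1996).

\bibitem[Kam89]{Kam89} A. Kamburelis, \emph{Iterations of Boolean algebras with measure}, Arch. Math. Logic 29 (1989).

\bibitem[Kec73]{Kec73} A. S. Kechris, \emph{Measure and category in effective descriptive set theory}, Ann. Math. Logic 5 (1973).

\bibitem[LZ20]{LZ20} P. B. Larson and J. Zapletal, \emph{Geometric Set Theory}, Mathematical Surveys and Monographs 248, Amer. Math. Soc., 2020.

\bibitem[Lav76]{Lav76} R. Laver, \emph{On the consistency of Borel's conjecture}, Acta Math. 137 (1976).

\bibitem[Mil80]{Mil80} A. W. Miller, \emph{There are no Q-points in Laver's model for the Borel conjecture}, Proc. Amer. Math. Soc. 78 (1980).

\bibitem[Paw96]{Paw96} J. Pawlikowski, \emph{A characterization of strong measure zero sets}, Israel J. Math. 93 (1996).

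\bibitem[Pin05]{Pin05} R. Pinciroli, \emph{On the independence of a generalized statement of Egoroff's theorem from ZFC, after T. Weiss}, arXiv:math/0512546.

\bibitem[Rai84]{Rai84} J. Raisonnier, \emph{A mathematical proof of S. Shelah's theorem on the measure problem and related results}, Israel J. Math. 48 (1984).

\bibitem[She84]{She84} S. Shelah, \emph{Can you take Solovay's inaccessible away?}, Israel J. Math. 48 (1984).

\bibitem[She95]{She95} S. Shelah, \emph{Every null-additive set is meager-additive}, Israel J. Math. 89 (1995).

\bibitem[Sol70]{Sol70} R. M. Solovay, \emph{A model of set-theory in which every set of reals is Lebesgue measurable}, Ann. of Math. 92 (1970).

\bibitem[Tal80]{Tal80} M. Talagrand, \emph{Compacts de fonctions mesurables et filtres non mesurables}, Studia Math. 67 (1980).

\end{thebibliography}

\end{document}
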